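\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem,esint,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hrho}{\widehat{\rho}}

\begin{document}

\title[Stokes equations with Dini mean oscillation coefficients]{A short proof of the spatial $C^1$ and $C^2$ estimates for nonstationary Stokes equations with Dini mean oscillation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the interior $C^1_x$ and $C^2_x$ estimates of H.~Dong and H.~Kwon for nonstationary Stokes equations whose coefficients have $L_2$-Dini mean oscillation in space. One explicit test function controls the derivative of the mollified velocity with respect to the mollification radius, and we integrate in that radius. The divergence and nondivergence forms are treated together, without Campanato iteration, solvability theory, Caccioppoli inequalities, or approximation of the coefficients. The resulting estimates are slightly stronger than the original ones.
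\end{abstract}

\maketitle

\section{Introduction}

We study the interior regularity of the velocity $u$ in the Stokes system in divergence form
\begin{equation}\label{eq:div}
\partial_t u-D_i(a^{ij}D_ju)+\nabla\pi=\Div\bF,\qquad \Div u=g,
\end{equation}
where $(\Div \bF)^i=D_jF^{ij}$, and in its counterpart in nondivergence form
\begin{equation}\label{eq:nondiv}
\partial_t u-a^{ij}D_{ij}u+\nabla\pi=f,\qquad \Div u=g.
\end{equation}
Repeated indices are summed. The viscosity matrix $A=(a^{ij})$ is measurable on $\R^{d+1}$, need not be symmetric, and for some $\nu\in(0,1)$ obeys
\begin{equation}\label{eq:elliptic}
a^{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\R^d),\qquad |a^{ij}|\le\nu^{-1}.
\end{equation}

For elliptic equations, a Dini condition on the mean oscillation of the coefficients is enough for $C^1$ and $C^2$ regularity. This was shown by H.~Dong and Kim \cite{DK17} in answer to a question of Y.~Li \cite{Li17}. The theory was carried over to parabolic equations by H.~Dong, Escauriaza, and Kim \cite{DEK21}, and to stationary Stokes systems by Choi and H.~Dong \cite{CD19}.

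The nonstationary Stokes system has an additional difficulty. As Serrin \cite{S62} observed, $u=c(t)\nabla H(x)$ solves the homogeneous system with $A=I$ whenever $H$ is harmonic, so there is no local smoothing in time. For coefficients that are H\"older continuous in $x$, spatial Schauder estimates were nevertheless obtained by R.~Dong and D.~Li \cite{DL23} for \eqref{eq:div}, and by R.~Dong, D.~Li, and L.~Wang \cite{DLW24} for \eqref{eq:nondiv}. H.~Dong and Kwon \cite{DKw24} proved $C^1_x$ estimates for \eqref{eq:div} and $C^2_x$ estimates for \eqref{eq:nondiv} when the coefficients and data only have $L_2$-Dini mean oscillation in $x$.

To our knowledge, \cite{DKw24} contains the only earlier proof in this generality. It couples two iterations of Campanato type, one for the vorticity and one for the distance from the velocity to polynomials with time-dependent coefficients. It also relies on the local estimates of H.~Dong and Phan \cite{DP21}, on the solvability results of \cite{DKw23}, and on an approximation argument that removes an a priori smoothness assumption.

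Our aim is to prove both theorems of \cite{DKw24} without any of these tools. Beyond basic real analysis, we use only the formula for the Gaussian kernel. The theorems are due to Dong and Kwon, and what is new here is the proof. It happens to give a little more: their exponent $\beta<1$ can be taken equal to $1$, and the only lower-order term is $\|u\|_{L_\infty L_1}$. See Theorems \ref{thm:A} and \ref{thm:B} and Remark \ref{rem:compare}.

\subsubsection*{Outline of the proofs}
Let $U=Du$ for \eqref{eq:div} and $U=D^2u$ for \eqref{eq:nondiv}. Let $u^{(r)}$ be a radial mollification of $u$ in $x$ at scale $r$. The quantity we estimate is $\partial_ru^{(r)}$. It vanishes on Serrin's solutions by the mean value property, so no polynomial has to be subtracted. In fact, for a suitable bump function $\psi_r$,
\[
\partial_ru^{(r)}=r\,\Delta u*\psi_r=r\,\cC u*\psi_r+r\,\nabla g*\psi_r,\qquad \cC:=\Delta-\nabla\Div .
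\]
The last term involves only the data. The term before it pairs $u(t_0,\cdot)$ with a divergence-free field, because $\Div\cC=0$. We extend this field to earlier times by the backward heat flow whose coefficients are the averages of $A(t,\cdot)$ over a ball of radius $r$. After a cutoff, it is a test function that does not see the pressure. This bounds $r|\partial_rU^{(r)}|$ in terms of the mean oscillations at the single scale $r$.

Integration in $r$ then gives $V^2\le\Lambda+K\star V^2$, where $V$ is a weighted version of $|U|$, $\Lambda$ is a constant, and $K\star{}$ is convolution with a kernel of mass at most $1/2$. Since $V^2$ is integrable by hypothesis, this inequality already implies that $V$ is bounded. A second integration in $r$ gives the modulus of continuity.

Several ingredients are borrowed. Freezing $A$ at its spatial averages, and splitting $\Delta u$ into $\nabla g$ and the divergence $\cC u$ of the vorticity, are as in \cite{DKw24}; see also \cite{DP21,DL23}. Proving Schauder estimates through derivatives of mollifications is Trudinger's idea \cite{T86}; see \cite{B12,DK11} for parabolic and partial versions. The use of the kernel of a frozen operator is classical, and \cite{CHN26} is a recent instance in H\"older spaces. Cutting off a potential so that a test function stays divergence free is a standard device; compare \cite{J13}. Lemma \ref{lem:absorb} is a simple case of regularity lifting by an operator that contracts in two spaces; see \cite{CL10}. The form \eqref{eq:IJ} of the modulus is familiar from the theory for Dini continuous data \cite{W06}.

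\subsubsection*{Organization}
Section \ref{sec:results} states the theorems. Section \ref{sec:prelim} gives three elementary lemmas. The estimate of $\partial_rU^{(r)}$ is in Section \ref{sec:key}, and Section \ref{sec:proof} deduces the theorems from it.

\section{Notation and main results}\label{sec:results}

\subsection{Notation}
Points of $\R^{d+1}$ are written $X=(t,x)$ and $X_0=(t_0,x_0)$. The parabolic length $|X|=\max\{|t|^{1/2},|x|\}$ satisfies the triangle inequality. We put
\[
Q_r(X_0)=(t_0-r^2,t_0)\times B_r(x_0),\qquad Q_r=Q_r(0),\qquad [f]_{x_0,r}(t)=\fint_{B_r(x_0)}f(t,x)\,dx .
\]
The symbol $D$ denotes derivatives in $x$. Convolution in $x$ is written $*$, and convolution in $(t,x)$ is written $\star$. We use the spaces $L_\infty L_q(Q_1)=L_\infty(-1,0;L_q(B_1))$ and
\[
W^{0,1}_q=\{u:u,Du\in L_q\},\qquad \tilde W^{1,2}_2=\{u:u,Du,D^2u\in L_2,\ \partial_tu\in L_1\}.
\]
The constant $N$ may change from line to line. For $\rho:(0,1]\to[0,\infty]$ and $0\le h\le1$, set
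\begin{equation}\label{eq:IJ}
I_\rho(h)=\int_0^h\rho(r)\,\frac{dr}{r},\qquad
J_\rho(h)=\int_0^1\min\Big\{1,\frac hr\Big\}\rho(r)\,\frac{dr}{r}.
\end{equation}
Thus $J_\rho(1)=I_\rho(1)$. If this number is finite, then $J_\rho(h)\to0$ as $h\to0$ by dominated convergence.

\subsection{Main results}
The oscillation conditions and the notions of solution are those of \cite{DKw24}.

\begin{definition}
For $f\in L_2(Q_2)$ and $0<r\le1$, let
\begin{align*}
\rho_f(r)&=\sup_{X_0\in Q_1}\Big(\fint_{Q_r(X_0)}|f-[f]_{x_0,r}(t)|^2\,dX\Big)^{1/2},\\
\hrho_f(r)&=\sup_{X_0\in Q_1}\Big(\fint_{B_r(x_0)}|f(t_0,x)-[f]_{x_0,r}(t_0)|^2\,dx\Big)^{1/2}.
\end{align*}
The function $f$ is \emph{$\mathrm{DMO}_x$ in cylinders} if $I_{\rho_f}(1)<\infty$, and \emph{$\mathrm{DMO}_x$ in balls} if $I_{\hrho_f}(1)<\infty$.
\end{definition}

\begin{definition}
A \emph{weak solution} of \eqref{eq:div} in $Q_1$ is a field $u$, with $u$ and $Du$ locally integrable, such that $\Div u=g$ and
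\[
\int_{Q_1}\big(-u\cdot\partial_t\phi+a^{ij}D_ju\cdot D_i\phi+F^{ij}D_j\phi^i\big)\,dX=0
\]
for every divergence-free $\phi\in C_0^\infty(Q_1)$. A \emph{strong solution} of \eqref{eq:nondiv} is a pair $(u,\pi)$ for which the derivatives in \eqref{eq:nondiv} are locally integrable and the equations hold almost everywhere.
\end{definition}

We begin with the divergence form.

\begin{theorem}\label{thm:A}
Let $\bF,g\in L_2(Q_2)$. Assume that $A$ and $\bF$ are $\mathrm{DMO}_x$ in cylinders and that $g$ is $\mathrm{DMO}_x$ in balls. Let $u\in L_\infty L_1(Q_1)$ be a weak solution of \eqref{eq:div} in $Q_1$ with $Du\in L_2(Q_1)$, and put
\[
M_0=\|u\|_{L_\infty L_1(Q_1)},\qquad M=M_0+J_{\rho_{\bF}}(1)+J_{\hrho_g}(1).
\]
Then $u$ has a representative with $u(t,\cdot)\in C^1(B_{1/2})$ for every $t\in(-1/4,0)$. For all such $t$ and all $x,y\in B_{1/2}$, with $h=|x-y|$,
\begin{align*}
|Du(t,x)|&\le NM,\\
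|Du(t,x)-Du(t,y)|&\le N\big(hM_0+J_{\rho_{\bF}}(h)+J_{\hrho_g}(h)+MJ_{\rho_A}(h)\big).
\end{align*}
Here $N$ depends only on $d$, $\nu$, and $\rho_A$.
\end{theorem}

In nondivergence form, the same holds for second derivatives.

\begin{theorem}\label{thm:B}
Let $f\in L_2(Q_2)$ and $g\in W^{0,1}_2(Q_2)$. Assume that $A$ and $f$ are $\mathrm{DMO}_x$ in cylinders and that $Dg$ is $\mathrm{DMO}_x$ in balls. Let $(u,\pi)\in\tilde W^{1,2}_2(Q_1)\times W^{0,1}_1(Q_1)$ be a strong solution of \eqref{eq:nondiv} in $Q_1$, and put
\[
M_0=\|u\|_{L_\infty L_1(Q_1)},\qquad M=M_0+J_{\rho_f}(1)+J_{\hrho_{Dg}}(1).
\]
Then $u$ has a representative with $u(t,\cdot)\in C^2(B_{1/2})$ for every $t\in(-1/4,0)$. For all such $t$ and all $x,y\in B_{1/2}$, with $h=|x-y|$,
\begin{align*}
|D^2u(t,x)|&\le NM,\\
|D^2u(t,x)-D^2u(t,y)|&\le N\big(hM_0+J_{\rho_f}(h)+J_{\hrho_{Dg}}(h)+MJ_{\rho_A}(h)\big).
\end{align*}
Here $N$ depends only on $d$, $\nu$, and $\rho_A$.
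\end{theorem}

In Theorem \ref{thm:B}, $M_0$ is finite because $u,\partial_tu\in L_1(Q_1)$.

\begin{remark}\label{rem:compare}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item These statements contain \cite[Theorems 2.4 and 2.5]{DKw24}. The estimates there are the ones above, on the smaller cylinders $Q_{1/4}$ and $Q_{1/8}$, after three replacements. First, $M_0$ becomes $\|u\|_{L_\infty L_2(Q_1)}$ plus the $L_2(Q_1)$ norms of $\bF,g$ (or of $f,Dg$). Second, the factor $h$ in front of $M_0$ becomes $h^\beta$ with $\beta\in(0,1)$. Third, each $J_\rho$ becomes $I_{\mathrm P}$, where
\[
\mathrm P(r)=\sum_{l\ge1}\kappa^{l\beta}\rho(\min\{\kappa^{-l}r,1\}),\qquad \kappa=\kappa(d,\nu,\beta)\in(0,1/2);
\]
for $\hrho$ the term $l=0$ is also included. Up to a constant, each replacement enlarges the right-hand side. This is clear for the first two. For the third, the substitution $s=\kappa^{-l}r$ gives
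\[
I_{\mathrm P}(h)\ge\int_0^1\Big(\sum_{l\ge1,\ \kappa^l\le h/s}\kappa^{l\beta}\Big)\rho(s)\,\frac{ds}{s}\ge\kappa J_\rho(h),
\]
since the smallest $l$ in the sum satisfies $\kappa^{l\beta}\ge\kappa^l\ge\kappa\min\{1,h/s\}$.
\item If $\rho(r)\le r^\alpha$ with $0<\alpha<1$, then $J_\rho(h)\le h^\alpha/(\alpha(1-\alpha))$. The spatial Schauder estimates are therefore a special case. For the continuity of the vorticity in time, see Remark \ref{rem:vorticity}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{A mollifier and its backward heat flow}
Choose $\eta\in C^\infty(\R)$, vanishing on $[1/2,\infty)$, so that $\varphi(x)=\eta(|x|^2)$ has integral $1$ over $\R^d$. Put $\psi(x)=\frac12\int_{|x|^2}^\infty\eta(s)\,ds$. Both $\varphi$ and $\psi$ are radial functions in $C_0^\infty(B_1)$, and $\nabla\psi=-x\varphi$. Hence $\Delta\psi=-(d\,\varphi+x\cdot\nabla\varphi)$. In terms of $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $\psi_r=r^{-d}\psi(\cdot/r)$, this reads
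\begin{equation}\label{eq:mollifier}
\partial_r\varphi_r=r\Delta\psi_r .
\end{equation}
We write $v^{(r)}=v*\varphi_r$.

\begin{lemma}\label{lem:heat}
Let $r>0$, and let $\bar A=(\bar a^{ij}(t))$ be measurable and satisfy \eqref{eq:elliptic}. There is a function $\Psi$ on $(-\infty,0]\times\R^d$, smooth in $x$ and with every $D^n\Psi$ Lipschitz in $t$, such that
\[
\partial_t\Psi+\bar a^{ij}D_{ij}\Psi=0\ \text{ a.e.},\qquad \Psi(0,\cdot)=\psi_r,\qquad |D^n\Psi(X)|\le \frac{N(d,\nu,n)}{(r+|X|)^{d+n}}\quad(n\ge0).
\]
\end{lemma}

\begin{proof}
For $t<0$, let $S(t)$ be the symmetric part of $\int_t^0\bar A(s)\,ds$. Its eigenvalues lie between $\nu|t|$ and $d\nu^{-1}|t|$. The Gaussian
\[
\Gamma(t,x)=\det(4\pi S(t))^{-1/2}\exp\big(-\tfrac14S(t)^{-1}x\cdot x\big)
\]
has integral $1$ in $x$, and
\[
|D^n\Gamma(X)|\le N|t|^{-(d+n)/2}\exp\big(-|x|^2/(N|t|)\big)\le N|X|^{-d-n}.
\]
Take $\Psi=\Gamma*\psi_r$. Its Fourier transform in $x$ is $\exp(-S(t)\xi\cdot\xi)\widehat{\psi_r}(\xi)$, which gives the regularity, the equation, and the terminal value. If $|X|\le2r$, we put the derivatives on $\psi_r$ and get $|D^n\Psi(X)|\le Nr^{-d-n}$. If $|X|>2r$, we put them on $\Gamma$. Since $|(t,x-z)|\ge|X|/2$ for $z\in B_r$, we get $|D^n\Psi(X)|\le N|X|^{-d-n}$.
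\end{proof}

\subsection{Two integral inequalities}
On $\R^{d+1}$ define
\[
K_r(X)=\frac{c\,r}{(r+|X|)^{d+3}} .
\]
The set $\{|X|<\lambda\}$ has measure $2|B_1|\lambda^{d+2}$, so we can fix $c=c(d)$ such that $\int K_r\,dX=1$ for all $r>0$.

\begin{lemma}\label{lem:osc}
Let $X_0\in Q_1$, $Q=Q_R(X_0)\subset Q_1$, and $0<r\le R$. For $f\in L_2(Q_2)$ and $v\in L_2(Q)$,
\[
\int_Q\frac{r^2\,|f-[f]_{x_0,r}|\,|v|}{(r+|X-X_0|)^{d+4}}\,dX\le N(d)\,\rho_f(r)\,\big(K_r\star(|v|^21_Q)\big)^{1/2}(X_0).
\]
\end{lemma}

\begin{proof}
Let $r\le\lambda\le R$, $s\in(t_0-\lambda^2,t_0]$, and $y,z\in B_\lambda(x_0)$, so that $(s,y),(s,z)\in Q_1$. If $|y-z|\le r$, then $B_r(y)\cap B_r(z)$ contains a ball of radius $r/2$. Comparing both averages with $f$ on that ball, we find
\[
\Big(\fint_{s-r^2}^s|[f]_{y,r}-[f]_{z,r}|^2\,dt\Big)^{1/2}\le N\rho_f(r).
\]
Any $y\in B_\lambda(x_0)$ is reached from $x_0$ along a segment in at most $2\lambda/r$ steps of length at most $r$. Hence
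\[
\Big(\fint_{Q_r(s,y)}|f-[f]_{x_0,r}|^2\,dX\Big)^{1/2}\le N\frac\lambda r\,\rho_f(r).
\]
We can cover $Q_\lambda(X_0)$ by $N(\lambda/r)^{d+2}$ such cylinders $Q_r(s,y)$, and so
\[
\int_{Q_\lambda(X_0)}|f-[f]_{x_0,r}|^2\,dX\le N\lambda^{d+2}(\lambda/r)^2\rho_f(r)^2 .
\]
Splitting $Q$ into dyadic shells and taking $\lambda=\min\{2^jr,R\}$, we obtain
\[
\int_Q\frac{r^3\,|f-[f]_{x_0,r}|^2}{(r+|X-X_0|)^{d+5}}\,dX\le N\sum_{j\ge0}2^{-3j}\,2^{2j}\rho_f(r)^2\le N\rho_f(r)^2 .
\]
The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the reason that no a priori smoothness will be needed.

\begin{lemma}\label{lem:absorb}
Let $w,K\in L_1(\R^{d+1})$ be nonnegative, with $\|K\|_{L_1}\le1/2$. If $w\le\Lambda+K\star w$ a.e.\ for a constant $\Lambda\ge0$, then $w\le2\Lambda$ a.e.
\end{lemma}

\begin{proof}
The function $z=(w-2\Lambda)_+$ is integrable. Since $w\le2\Lambda+z$, the hypothesis gives $w\le2\Lambda+K\star z$, and hence $z\le K\star z$. Therefore $\|z\|_{L_1}\le\frac12\|z\|_{L_1}$, and $z=0$.
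\end{proof}

\section{Estimating the mollified velocity}\label{sec:key}

From here on we treat the two theorems together. In the setting of Theorem \ref{thm:A}, let $m=1$ and write $f$ for $\bF$. In the setting of Theorem \ref{thm:B}, let $m=2$. In both cases put
\[
U=D^mu\in L_2(Q_1),\qquad G=D^{m-1}g .
\]
Let $\cT\subset(-1,0)$ consist of those Lebesgue points of $t\mapsto u(t,\cdot)\in L_1(B_1)$ at which the identities $D^mu=U$ and $D^{m-1}\Div u=G$ hold in $B_1$ in the sense of distributions. This set has full measure, and $\|u(t,\cdot)\|_{L_1(B_1)}\le M_0$ for $t\in\cT$.

\begin{proposition}\label{prop:key}
Let $X_0\in Q_1$ with $t_0\in\cT$, and let $Q=Q_{2R}(X_0)\subset Q_1$. For $k\in\{0,1,2\}$ and $0<r\le R$, we have
\begin{equation}\label{eq:top}
|D^kU^{(R)}(X_0)|\le NR^{-d-m-k}M_0
\end{equation}
and
\begin{equation}\label{eq:key}
\begin{aligned}
r^{k+1}|\partial_rD^kU^{(r)}(X_0)|&\le N\big(r^2R^{-d-m-2}M_0+\rho_f(r)+\hrho_G(r)\big)\\
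&\quad+N\rho_A(r)\big(K_r\star(|U|^21_Q)\big)^{1/2}(X_0),
\end{aligned}
\end{equation}
where $N=N(d,\nu)$.
\end{proposition}

\begin{proof}
Estimate \eqref{eq:top} follows by moving all $m+k$ derivatives onto $\varphi_R$. For \eqref{eq:key}, we shift the coordinates so that $X_0=0$, and proceed in three steps.

\emph{Step 1. Removing the divergence.}
Recall that $\cC=\Delta-\nabla\Div$. By \eqref{eq:mollifier},
\[
\partial_ru^{(r)}=r\,\cC(u*\psi_r)+r\,\nabla\Div(u*\psi_r).
\]
Apply $D^{m+k}$ and evaluate at the origin. Since $D^{k+2}\psi_r$ has mean zero, the last term contributes at most
\[
Nr\,\big|\big((G-[G]_{0,r})*D^{k+2}\psi_r\big)(0)\big|\le Nr^{-k-1}\hrho_G(r).
\]
Thus
\begin{equation}\label{eq:step1}
r^{k+1}|\partial_rD^kU^{(r)}(0)|\le Nr^{k+2}|D^{m+k}\cC(u*\psi_r)(0)|+N\hrho_G(r).
\end{equation}

\emph{Step 2. Freezing the coefficients.}
Put $\bar A(t)=[A]_{0,r}(t)$, which satisfies \eqref{eq:elliptic}, and $\bar f(t)=[f]_{0,r}(t)$. Let
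\[
L=\partial_t+\bar a^{ij}(t)D_{ij},\qquad E=|A-\bar A|\,|U|+|f-\bar f| .
\]
For a smooth, compactly supported, divergence-free test field $\phi$, the equation gives
\begin{equation}\label{eq:frozen}
-\int u\cdot L\phi\,dX=
\begin{dcases}
-\int\big((a^{ij}-\bar a^{ij})D_ju\cdot D_i\phi+(f^{ij}-\bar f^{ij})D_j\phi^i\big)\,dX,&m=1,\\
\int\big((a^{ij}-\bar a^{ij})D_{ij}u+f-\bar f\big)\cdot\phi\,dX,&m=2.
\end{dcases}
\end{equation}
We were free to subtract $\bar f(t)$ because $\int D_j\phi^i\,dx=0$ and $\int\phi^i\,dx=\int\Div(x_i\phi)\,dx=0$. In both cases the integrand on the right is bounded by $NE|D^{2-m}\phi|$.

Now let $\phi$ be divergence free and compactly supported in $(-4R^2,0]\times B_{2R}$, smooth in $x$, with every $D^n\phi$ Lipschitz in $t$. By mollification in $t$, the field $\min\{1,(-t)_+/\tau\}\phi$ is admissible in \eqref{eq:frozen} for each $\tau>0$. Letting $\tau\to0$ and using that the top time of $Q$ is a Lebesgue point, we obtain
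\begin{equation}\label{eq:test}
\Big|\int u(0,x)\cdot\phi(0,x)\,dx\Big|\le\int_Q|u|\,|L\phi|\,dX+N\int_QE\,|D^{2-m}\phi|\,dX .
\end{equation}

\emph{Step 3. The test function.}
Let $\Psi$ be given by Lemma \ref{lem:heat}. Fix $\zeta_0\in C_0^\infty(\{|X|<2\})$ equal to $1$ on $\{|X|\le1\}$, and let $\zeta(t,x)=\zeta_0(t/R^2,x/R)$. For a unit vector $e\in\R^d$ and a multi-index $\gamma$ of order $m+k$, take
\[
\phi=D^\gamma\cC(\zeta\Psi e).
\]
This field is divergence free because $\Div\cC=0$. We examine the three terms of \eqref{eq:test}.

At $t=0$ we have $\zeta\Psi=\psi_r$, since $r\le R$. As $\cC$ is formally self-adjoint and $\psi_r$ is even, the left-hand side of \eqref{eq:test} equals $|e\cdot D^\gamma\cC(u*\psi_r)(0)|$.

Next, $L$ commutes with $D^\gamma\cC$, and
\[
L(\zeta\Psi)=\Psi L\zeta+(\bar a^{ij}+\bar a^{ji})D_i\zeta D_j\Psi
\]
vanishes for $|X|<R$. Lemma \ref{lem:heat} therefore gives $|D^nL(\zeta\Psi)|\le NR^{-d-2-n}$, so that $|L\phi|\le NR^{-d-m-k-4}$. We also have $\int_Q|u|\,dX\le4R^2M_0$.

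Finally, $|D^j\zeta|\le NR^{-j}\le N(r+|X|)^{-j}$ in $Q$. Since $D^{2-m}\phi$ consists of derivatives of $\zeta\Psi$ of order $k+4$, Lemma \ref{lem:heat} gives $|D^{2-m}\phi|\le N(r+|X|)^{-d-k-4}$.

Insert these facts into \eqref{eq:test} and multiply by $r^{k+2}$. As $e$ and $\gamma$ are arbitrary,
\[
r^{k+2}|D^{m+k}\cC(u*\psi_r)(0)|\le Nr^2R^{-d-m-2}M_0+N\int_Q\frac{r^2E}{(r+|X|)^{d+4}}\,dX .
\]
We bound the last integral by Lemma \ref{lem:osc}, applied to the pairs $(A,U)$ and $(f,1)$. Together with \eqref{eq:step1}, this proves \eqref{eq:key}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

We keep the notation of Section \ref{sec:key}, in which $M=M_0+I_{\rho_f}(1)+I_{\hrho_G}(1)$.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
\emph{Step 1. Boundedness.}
Let $\delta(X)=1-|X|$. Define $V=\delta^{d+m}|U|$ in $Q_1$ and $V=0$ elsewhere, so that $V^2\in L_1(\R^{d+1})$. Let $\varepsilon\in(0,1/4]$, to be chosen below. Given $X_0\in Q_1$, take $R=\varepsilon\delta(X_0)$. On $Q=Q_{2R}(X_0)$ we have $\delta\ge\delta(X_0)/2$. Hence $Q\subset Q_1$ and
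\[
\delta(X_0)^{d+m}|U|1_Q\le2^{d+m}V .
\]
For a.e.\ $X_0\in Q_1$, we have $t_0\in\cT$ and $U^{(r)}(X_0)\to U(X_0)$ as $r\to0$. At such a point,
\[
|U(X_0)|\le|U^{(R)}(X_0)|+\int_0^R|\partial_rU^{(r)}(X_0)|\,dr .
\]
Apply Proposition \ref{prop:key} with $k=0$ and multiply by $\delta(X_0)^{d+m}$. Since $R\le\varepsilon$, we get
\begin{equation}\label{eq:V}
V\le N_0\varepsilon^{-d-m}M+N_0\int_0^\varepsilon(K_r\star V^2)^{1/2}\rho_A(r)\,\frac{dr}{r}\quad\text{a.e.\ in }\R^{d+1},
\end{equation}
where $N_0=N_0(d,\nu)$. Now fix $\varepsilon$ so that $N_0I_{\rho_A}(\varepsilon)\le1/2$. Then the kernel
\[
K=N_0\int_0^\varepsilon K_r\,\rho_A(r)\,\frac{dr}{r}
\]
satisfies $\|K\|_{L_1}\le1/2$. By the Cauchy--Schwarz inequality in $r$, the square of the last term in \eqref{eq:V} is at most $\frac12K\star V^2$. Therefore
\[
V^2\le2(N_0\varepsilon^{-d-m}M)^2+K\star V^2,
\]
and Lemma \ref{lem:absorb} gives $V\le2N_0\varepsilon^{-d-m}M$. In particular,
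\begin{equation}\label{eq:bounded}
\|U\|_{L_\infty(Q_{3/4})}\le NM .
\end{equation}

\emph{Step 2. Continuity.}
Set
\[
\Theta(r)=r^2M_0+\rho_f(r)+\hrho_G(r)+M\rho_A(r),
\]
and note that
\begin{equation}\label{eq:JTheta}
J_\Theta(h)\le hM_0+J_{\rho_f}(h)+J_{\hrho_G}(h)+MJ_{\rho_A}(h).
\end{equation}
Fix $t\in\cT\cap(-1/4,0)$ and take $R=1/8$. For $x\in B_{1/2}$, the cylinder $Q_{2R}(t,x)$ lies in $Q_{3/4}$. So \eqref{eq:key} and \eqref{eq:bounded} give
\begin{equation}\label{eq:scale}
|\partial_rD^kU^{(r)}(t,x)|\le Nr^{-k-1}\Theta(r),\qquad x\in B_{1/2},\quad 0<r\le R .
\end{equation}
The case $k=0$ shows that $U^{(r)}(t,\cdot)$ converges uniformly in $B_{1/2}$ as $r\to0$. Thus $u(t,\cdot)$ has a version in $C^m(B_{1/2})$, for which
\[
U(t,x)=U^{(R)}(t,x)-\int_0^R\partial_rU^{(r)}(t,x)\,dr\qquad\text{for all }x\in B_{1/2}.
\]
By \eqref{eq:top} and \eqref{eq:scale}, we get $|U(t,x)|\le NM_0+NJ_\Theta(1)\le NM$. For $x,y\in B_{1/2}$ and $h=|x-y|$, the cases $k=0$ and $k=1$ of \eqref{eq:scale} give
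\[
|\partial_rU^{(r)}(t,x)-\partial_rU^{(r)}(t,y)|\le N\min\Big\{1,\frac hr\Big\}\frac{\Theta(r)}{r}.
\]
Integrating in $r$ and using \eqref{eq:top} with $k=1$, we conclude that
\[
|U(t,x)-U(t,y)|\le NhM_0+NJ_\Theta(h).
\]
In view of \eqref{eq:JTheta}, this is the asserted estimate for $t\in\cT$. The remaining times form a null set, on which we may redefine $u$ to be zero.
\end{proof}

\begin{remark}
Suppose that $t\mapsto u(t,\cdot)$ is continuous in the sense of distributions, as is the case for the natural representative in Theorem \ref{thm:B}. Then the estimates hold for this representative at every $t\in(-1/4,0)$. To see this, approach $t$ by times $t_n\in\cT$ and apply the Arzel\`a--Ascoli theorem to $U(t_n,\cdot)$.
\end{remark}

\begin{remark}\label{rem:vorticity}
It is noted in \cite{DKw24} that $\Omega=D^{m-1}\omega$ is continuous in time as well, where $\omega_{ij}=D_ju^i-D_iu^j$ is the vorticity. This follows from the case $k=2$ of \eqref{eq:scale}.

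Let $x_0\in B_{1/2}$, let $s<t$ belong to $\cT\cap(-1/4,0)$ with $h=(t-s)^{1/2}\le1/16$, and let $h\le r\le2h$. Freeze $A$ and $f$ on $B_r(x_0)$. In \eqref{eq:frozen}, use the divergence-free fields $D^\gamma(e_iD_j-e_jD_i)\varphi_r(\cdot-x_0)$ with $|\gamma|=m-1$, multiplied by cutoffs in time that tend to $1_{(s,t)}$. This gives
\[
|\Omega^{(r)}(t,x_0)-\Omega^{(r)}(s,x_0)|\le N\int_s^t|D^2U^{(r)}(\tau,x_0)|\,d\tau+N\fint_{Q_r(t,x_0)}E\,dX .
\]
The last term is at most $N\Theta(r)$ by \eqref{eq:bounded}. Moreover, \eqref{eq:top} and \eqref{eq:scale} show that $r^2|D^2U^{(r)}|+|U-U^{(r)}|\le NJ_\Theta(r)$ in $Q_{1/2}$ at times in $\cT$. Hence $|\Omega(t,x_0)-\Omega(s,x_0)|\le N(J_\Theta(r)+\Theta(r))$. Averaging over $r\in(h,2h)$ with respect to $dr/r$, we arrive at
\[
|\Omega(t,x_0)-\Omega(s,x_0)|\le NJ_\Theta(|t-s|^{1/2}).
\]
\end{remark}

\end{document}
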